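# Beating the Shannon limit at every energy with symbol-by-symbol detection of coherent states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study coherent-state communication over a lossy bosonic channel when each pulse is measured on its own. We prove that the Shannon capacities of single- and double-homodyne detection can be exceeded at every mean received energy $n_{\rm S}>0$. It suffices to add one displaced photon-number-resolving detector to the conventional receiver and a small ripple to the Gaussian modulation. The advantage persists at high energy. With a hexagonal constellation, linear optics and on-off detection achieve $\ln n_{\rm S}+0.075$ nats per pulse. A single-mode projective measurement achieves $\ln n_{\rm S}+2/3$, which closes two thirds of the asymptotic gap between the Shannon and Holevo capacities. Non-Gaussian modulation is essential: the enhancement previously reported for weak-field homodyne detection with Gaussian modulation cannot occur.

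**Index Terms:** Channel capacity, coherent states, quantum receivers.

## I. Introduction

The rate at which laser pulses carry classical information through a lossy channel depends on how they are measured. Quadrature detection leads to the Shannon capacities, while collective measurements on long codewords reach the larger Holevo capacity [1], [2]. At high energy the two differ by one nat per pulse. Since collective measurements are hard to build, it is natural to ask how much of this gap can be recovered by measuring one pulse at a time.

The known answers concern weak and moderately weak signals. Direct detection beats the Shannon limit in the photon starved regime [3]–[5], and the minimum-error measurement of two coherent states does so for $n_{\rm S}\lesssim0.4$ [6]. Displacement receivers have also been studied for three and four phases [7]. The closest work to ours is that of Lee, Ji, Park and Nha [8]. They showed numerically that adaptive nulling of 4- and 16-point constellations, the latter with Gaussian-like weights, beats the Gaussian benchmark at moderate energies. A fixed constellation has a bounded rate, so such an advantage is confined to a bounded range of energies. To our knowledge, it has not been shown that individual measurements beat the Shannon limit at all energies, or by an amount that survives as $n_{\rm S}\to\infty$.

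Hybrid receivers, which combine quadrature detection with photon counting, are natural candidates. They are known to lower the error probability in state discrimination [9]–[11]. Notarnicola and Olivares [12] examined the information rate of weak-field homodyne detection, which uses photon-number-resolving (PNR) detectors and a finite local oscillator (LO). For Gaussian modulation they reported a numerical enhancement over the Shannon capacity when $n_{\rm S}\lesssim10^{-3}$.

In this paper we first note that this enhancement is ruled out by known entropy inequalities. We then show that a finite LO does help once the modulation is non-Gaussian and the LO is set by feed-forward. We prove three results:

1. A hybrid receiver with a single PNR detector beats both Shannon capacities at every $n_{\rm S}>0$.
2. A linear-optical receiver gains more than a tenth of a bit as $n_{\rm S}\to\infty$.
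3. A projective measurement on single pulses gains at least $2/3$ nat, about $0.96$ bit, in the same limit.

Sec. II collects the benchmarks and treats Gaussian modulation. Sec. III describes the two hybrid receivers, and Sec. IV bounds their information rates. Sec. V turns to general individual measurements, and Sec. VI concludes.

## II. Benchmarks for optical communications

Pure loss maps coherent states to coherent states, so we describe the signal at the receiver. Alice draws $\alpha$ with $\mathbb E|\alpha|^2\le n_{\rm S}$, and Bob measures $|\alpha\rangle$. We denote by $C_1(n_{\rm S})$ the supremum of the mutual information over all such input distributions and all single-mode measurements. Information is in nats, detectors are ideal, and $\mathcal N_s$ is the centered normal density of variance $s$. Every decimal figure in the proofs is a rounded value of an explicit expression.

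Single-homodyne (SH) detection returns $\operatorname{Re}\alpha$ plus Gaussian noise of variance $1/4$. Double-homodyne (DH) detection returns $\alpha$ plus complex noise of density $e^{-|g|^2}/\pi$. Their capacities and the Holevo capacity are [1], [2]

$$
C_{\rm SH}=\tfrac12\ln(1+4n_{\rm S}),\qquad C_{\rm DH}=\ln(1+n_{\rm S}),\qquad C_{\rm H}=(1+n_{\rm S})\ln(1+n_{\rm S})-n_{\rm S}\ln n_{\rm S}. \tag{1}
$$

As $n_{\rm S}\to\infty$, we have $C_{\rm DH}=\ln n_{\rm S}+o(1)$ and $C_{\rm H}=\ln n_{\rm S}+1+o(1)$. Near $n_{\rm S}=2$, time sharing between SH and DH slightly improves on both [3].

The following fact is known in substance from Holevo's work on Gaussian ensembles [13], [14]. We give a short proof for the receivers of [12].

**Proposition 1.** *For every LO intensity and PNR resolution, weak-field homodyne, homodyne-like and double weak-field homodyne detection yield at most $C_{\rm SH}$ with uni-variate Gaussian modulation, and at most $C_{\rm DH}$ with isotropic bi-variate Gaussian modulation.*

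*Proof.* Each outcome is a function of independent Poisson counts $Y$ with means $\mu_j=|c_j\alpha+z_j|^2$, where $\sum_j|c_j|^2=1$. Let $X\in\mathbb R^\ell$, $\ell=1,2$, collect the modulated components of $\alpha$. The trace of the Fisher matrix of the counts is $\sum_j|\nabla\mu_j|^2/\mu_j\le4$.

Efroimovich's inequality [15] states that

$$
h(X|Y)\ge\frac\ell2\ln\frac{2\pi e\,\ell}{J_{\rm in}+J_{\rm ch}},
$$

where $J_{\rm in}=\int|\nabla p|^2/p$ for the input density $p$, and $J_{\rm ch}$ is the averaged trace of the Fisher matrix. Here $J_{\rm in}=\ell^2/n_{\rm S}$ and $h(X)=\frac\ell2\ln(2\pi e\,n_{\rm S}/\ell)$. Hence $I(X:Y)\le\frac\ell2\ln(1+4n_{\rm S}/\ell^2)$. ∎

The photon starved enhancement reported in [12] is incompatible with this bound. We therefore change the modulation along with the receiver.

## III. Hybrid weak-field detection

Both of our hybrid receivers use the unbalanced form of weak-field homodyne detection. The signal meets an LO at a highly transmissive beam splitter, which in the ideal limit displaces $|\alpha\rangle$ to $|\alpha+z\rangle$. A detector of resolution $M$, denoted PNR($M$), then returns $\min(N,M)$, where $N$ is Poisson with mean $|\alpha+z|^2$.

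The **feed-forward receiver** taps off a fraction $\epsilon$ of the pulse energy and performs SH detection on the rest. The outcome fixes the displacement $z$ applied to the tapped light, which then reaches a PNR($M$) detector. This layout is borrowed from state discrimination [9], [10].

The **nulling receiver** is designed for a discrete constellation. It performs DH detection on a fraction $t$ of the energy and lists the constellation points by increasing distance from the outcome. It displaces the remaining light so as to null the first point on the list, and monitors it with an on-off detector. At each click it moves to the next point. While $\lambda$ is nulled, the input $|\alpha\rangle$ produces clicks at rate $|\alpha-\lambda|^2$ per unit fraction of the pulse. Sequential nulling goes back to Bondurant [16] (see also [17]), and was combined with a homodyne stage in [11].

## IV. Application to quantum communications

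### A. Enhancement at every energy

The mechanism is as follows. On a weak tap, homodyne detection is sensitive only to the variance of Bob's posterior distribution. Counting with a finite LO is also sensitive to its skewness, with a sign set by the LO. A fast ripple on the input makes the posterior skewed, and costs less information than the skewness returns.

We first treat one quadrature, allowing the other to carry an independent signal.

**Lemma 1.** *Let $n_0>0$ and $v\ge0$. Suppose Bob receives $|X+iV\rangle$, where $V$ is centered Gaussian of variance $v$ and independent of $X$. There are a density for $X$ with $\mathbb EX^2=n_0$ and a feed-forward receiver with finite $M$ whose outcome carries more than $\frac12\ln(1+4n_0)$ nats about $X$.*

*Proof.* We use parameters $k>0$ and $\epsilon,\delta,\theta\in(0,1)$. Alice's density is

$$
p(x)=\mathcal N_{n_0}(x)\,(1+\delta\sin kx). \tag{2}
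$$

Since the ripple is odd, $p$ is normalized and has second moment $n_0$. Let $\mathbb E_0$ denote expectation for $\delta=0$, so that $\mathbb E[\,\cdot\,]=\mathbb E_0[(1+\delta\sin kX)\,\cdot\,]$. Define

$$
s=\frac1{4(1-\epsilon)+1/n_0},\qquad s_0=\frac1{4+1/n_0},\qquad \kappa=4\epsilon s_0=1-\frac{s_0}{s},
$$

together with $a=e^{-k^2s_0/2}$ and $b=e^{-k^2s/2}$.

The rescaled homodyne outcome $Y$ equals $X$ plus Gaussian noise of variance $1/[4(1-\epsilon)]$. Put

$$
m=4(1-\epsilon)sY,\qquad U=X-m,\qquad W=U^2+V^2.
$$

Under $\mathbb E_0$, the variables $m,U,V$ are independent centered Gaussians, and $U$ has variance $s$. Bob sets $\sigma=-1$ if $\cos km\ge0$ and $\sigma=+1$ otherwise. As $\sigma$ is even in $m$,

$$
\mathbb E_0\sin km=\mathbb E_0[\sigma\sin km]=0,\qquad \mathbb E_0[\sigma\cos km]=-c, \tag{3}
$$

where $c=\mathbb E_0|\cos km|\ge\mathbb E_0\cos^2km\ge1/2$.

Bob displaces the tapped light by $z=\sqrt\epsilon\,(\sigma/\theta-m)$. For now let $M=\infty$. The count $N$ is Poisson with mean

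$$
\mu=\epsilon\,\theta^{-2}\,(1+2\sigma\theta U+\theta^2W).
$$

He forms

$$
T=\sigma\Big(\frac{\theta N}{2\epsilon}-\frac1{2\theta}\Big),\qquad \hat X=m+\kappa T.
$$

Given $(m,U,V)$, the variable $T$ has mean $U+\sigma\theta W/2$ and variance $(1+2\sigma\theta U+\theta^2W)/(4\epsilon)$.

*Step 1: a lower bound.* For any conditional density $q$, one has $I(X:\hat X)\ge\mathbb E\ln[q(X|\hat X)/p(X)]$ [18]. We choose the normalized density

$$
q(x|\hat x)=\mathcal N_{s_0}(x-\hat x)\,\frac{1+\delta\sin kx}{1+\delta a\sin k\hat x}.
$$

Using $n_0/s_0=1+4n_0$ and $\ln(1+y)\le y$, we obtain

$$
I(X:Y,N)-\tfrac12\ln(1+4n_0)\ \ge\ \frac{s_0-\mathbb E(X-\hat X)^2}{2s_0}-\delta a\,\mathbb E\sin k\hat X. \tag{4}
$$

*Step 2: the squared error.* Given $(m,U,V)$, the mean of $(X-\hat X)^2=(U-\kappa T)^2$ is

$$
(1-\kappa)^2U^2+\kappa s_0+\sigma\theta\kappa\,[2s_0U-(1-\kappa)UW]+\theta^2\kappa s_0\,[W+\epsilon W^2].
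$$

The first two terms have $\mathbb E_0$-mean $s_0$, and the third has $\mathbb E_0$-mean zero. Write $\sin kX=\sin km\cos kU+\cos km\sin kU$. By (3) and parity in $U$, only the third term is correlated with $\sin kX$. The required averages are

$$
\mathbb E_0[U\sin kU]=ksb,\qquad \mathbb E_0[U^3\sin kU]=(3ks^2-k^3s^3)\,b.
$$

With $L=k^3s^2-k(s+v)$ and $D=\frac\kappa2\mathbb E_0[W+\epsilon W^2]$, they give the exact identity

$$
\frac{s_0-\mathbb E(X-\hat X)^2}{2s_0}=\tfrac12c\kappa bL\,\delta\theta-D\theta^2. \tag{5}
$$

*Step 3: the oscillating term.* Keep $k$ and $\epsilon$ fixed, and set $\omega=k\kappa$. Given $(m,U,V)$, the mean of $e^{i\omega T}$ is $e^\Psi$, where

$$
\begin{aligned}
\Psi&=\mu\big(e^{i\omega\sigma\theta/(2\epsilon)}-1\big)-\frac{i\omega\sigma}{2\theta}\\
&=i\omega U-\frac{\omega^2}{8\epsilon}+\sigma\theta\Big[\frac{i\omega W}2-\frac{\omega^2U}{4\epsilon}-\frac{i\omega^3}{48\epsilon^2}\Big]+O\big(\theta^2(1+W)\big).
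\end{aligned} \tag{6}
$$

Both $\Psi$ and its limit as $\theta\to0$ have nonpositive real part. Expanding $e^\Psi$ to first order in $\theta$ therefore leaves a remainder $O(\theta^2(1+W)^2)$, which is integrable.

We average over $U$ and $V$, using $\kappa s=s-s_0$ and $\kappa^2(s+\frac1{4\epsilon})=\kappa s$:

$$
\mathbb E_0[e^{i\omega T}|m]=\frac ba\Big\{1+i\sigma\theta\Big[\frac{\omega(s+v)}2-\omega^3\Big(\frac{s^2}2+\frac s{4\epsilon}+\frac1{48\epsilon^2}\Big)\Big]\Big\}+O(\theta^2).
$$

The square bracket equals $-\frac\kappa2(L-k^3s_0^2/3)$, because

$$
\kappa^2\Big(\frac{s^2}2+\frac s{4\epsilon}+\frac1{48\epsilon^2}\Big)=\frac{(s-s_0)^2}2+(s-s_0)s_0+\frac{s_0^2}3=\frac{s^2}2-\frac{s_0^2}6 .
$$

Multiplying by $e^{ikm}$ and using (3), we find

$$
a\,\mathbb E_0\sin k\hat X=\tfrac12c\kappa b\,\big(L-k^3s_0^2/3\big)\,\theta+O(\theta^2). \tag{7}
$$

By (6), as $\theta\to0$ the variable $T$ converges in law to $U$ plus independent Gaussian noise of variance $1/(4\epsilon)$. In this limit, under $\mathbb E_0$, the error $X-\hat X$ is Gaussian of variance $s_0$ and independent of $\hat X$. Hence

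$$
\lim_{\theta\to0}\mathbb E_0[\sin kX\sin k\hat X]=a\lim_{\theta\to0}\mathbb E_0\sin^2k\hat X\le a. \tag{8}
$$

*Step 4: choice of parameters.* Insert (5), (7) and (8) into (4), with $\delta=O(\theta)$. The terms containing $L$ cancel, leaving

$$
I(X:Y,N)-\tfrac12\ln(1+4n_0)\ \ge\ B\delta\theta-a^2\delta^2-D\theta^2+o(\theta^2),\qquad B=\tfrac16c\kappa s_0^2k^3b.
$$

For $\delta=B\theta/(2a^2)$, the right side is $[B^2/(4a^2)-D]\,\theta^2+o(\theta^2)$.

Now take $\epsilon=k^{-2}$ and let $k$ grow. Then $s\to s_0$ and $D=O(k^{-2})$, while

$$
B/a=\tfrac23c\,s_0^3\,k\,e^{-2s_0s}\to\infty.
$$

We may thus fix $k$ with $B^2>4a^2D$, and then fix $\theta$ small enough that the gain is positive. Finally, $I(X:Y,\min(N,M))$ increases to $I(X:Y,N)$ as $M\to\infty$, so a finite $M$ suffices. ∎

**Theorem 1.** *For every $n_{\rm S}>0$ there are a coherent-state modulation of mean energy $n_{\rm S}$ and a symbol-by-symbol receiver such that*

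$$
I>\max\{C_{\rm SH},C_{\rm DH}\}.
$$

*The receiver consists of beam splitters, at most two homodyne detectors, and one displaced PNR($M$) detector with finite $M$ and one step of feed-forward.*

*Proof.* To beat $C_{\rm SH}$, apply Lemma 1 with $n_0=n_{\rm S}$ and $v=0$.

To beat $C_{\rm DH}$, send $\alpha=\sqrt2(X+iV)$ with $n_0=v=n_{\rm S}/4$. A balanced beam splitter produces two copies of $|X+iV\rangle$. The feed-forward receiver on the first copy gives more than $\frac12\ln(1+n_{\rm S})$ nats about $X$. Homodyne detection of the other quadrature of the second copy gives $\frac12\ln(1+n_{\rm S})$ nats about $V$. Since $X$ and $V$ are independent, the total information is at least the sum. ∎

Time sharing between these two schemes also beats the time-shared Shannon limit of [3].

The gain certified by this proof is very small, and it requires a large, though finite, LO and resolution. A sizable gain calls for a stronger departure from Gaussian modulation.

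### B. Lattice modulation

Let $\Lambda_d$ be the hexagonal lattice of points $\lambda=d(j+le^{i\pi/3})$, with $j,l\in\mathbb Z$. Its cell area is $\mathcal A=\sqrt3d^2/2$. We write $|\lambda|^2=d^2\nu(\lambda)$, where $\nu=j^2+jl+l^2$.

The first nonzero shells, $\nu=1,3,4,7$, contain $6,6,6,12$ points, and the next shell is $\nu=9$. Any shell with $\nu\ge3$ contains at most $6\sqrt\nu$ points, because $|j|\le2\sqrt{\nu/3}$ and each $j$ allows at most two values of $l$.

Alice sends $X\in\Lambda_d$ with the Maxwell–Boltzmann weights $e^{-\beta|\lambda|^2}/\Theta$, as in classical shaping [19] and in [8]. The mean energy decreases continuously from $\infty$ to $0$ as $\beta$ grows, so we can choose $\beta$ to make it equal to $n_{\rm S}$.

Poisson summation writes $\Theta$ as $\pi/(\beta\mathcal A)$ times a sum of positive terms, one of which is $1$. Hence $\Theta\ge\pi/(\beta\mathcal A)$. Since $H(X)=\ln\Theta+\beta n_{\rm S}$, the inequality $y-\ln y\ge1$ at $y=\beta n_{\rm S}$ gives

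$$
H(X)\ge\ln n_{\rm S}+1-\ln(\mathcal A/\pi)\qquad\text{for all }n_{\rm S}>0. \tag{9}
$$

It remains to find receivers whose residual uncertainty is bounded, independently of $n_{\rm S}$, by a constant smaller than $1-\ln(\mathcal A/\pi)$.

### C. High energy regime

**Theorem 2.** *With $d^2=7$ and $t=4/7$, the nulling receiver achieves*

$$
I\ge\ln n_{\rm S}+0.075
$$

*for every $n_{\rm S}>0$. It exceeds both Shannon capacities for all $n_{\rm S}\ge13$.*

*Proof.* The rescaled DH outcome is $Y=X+G$, where $G$ has density $(t/\pi)e^{-t|g|^2}$. The number of points preceding $X$ on the list is

$$
K=\#\{\lambda\in\Lambda_d\setminus\{0\}:|G-\lambda|<|G|\}.
$$

Let $J$ be the number of clicks. No click occurs while $X$ is nulled, so $J\le K$. The triple $(Y,J,K-J)$ determines $X$, and therefore $H(X|Y,J)\le H(K-J)$.

While a wrong point is nulled, the click rate is at least $d^2$. Write each waiting time as an independent unit exponential divided by its rate. This gives a coupling in which $K-J\le(K-\Pi)^+$, with $\Pi$ independent of $K$ and Poisson with mean $(1-t)d^2=3$.

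Consider the distribution $q_0=19/20$ and $q_j=2^{-j}/20$ for $j\ge1$. Since $-\ln q_j$ increases with $j$, Gibbs' inequality gives

$$
H(K-J)\le\mathbb E\big[-\ln q_{(K-\Pi)^+}\big]=\ln\frac{20}{19}+\sum_{n\ge1}w_n\Pr(K\ge n), \tag{10}
$$

where

$$
w_n=\Pr(\Pi=n-1)\ln38+\Pr(\Pi\le n-2)\ln2.
$$

The difference $w_{n+1}-w_n$ has the sign of $(3/n)\ln38-\ln19$. Thus

$$
\max_nw_n=w_4=e^{-3}(4.5\ln38+8.5\ln2)<1.11.
$$

We control the law of $K$ through two facts. First, let $\Omega_n$ be the set of values of $G$ for which $K<n$, that is, the union of the first $n$ Brillouin zones. For almost every $y$, the point $y-\lambda$ lies in $\Omega_n$ exactly when $\lambda$ is one of the $n$ lattice points nearest to $y$. The lattice translates of $\Omega_n$ therefore cover the plane $n$ times, so $\Omega_n$ has area $n\mathcal A$. A centered disc has the largest Gaussian measure among sets of given area, whence

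$$
\Pr(K\ge n)\ge\xi^n,\qquad \xi=e^{-t\mathcal A/\pi}=e^{-2\sqrt3/\pi}=0.33198\ldots \tag{11}
$$

Second, each condition $|G-\lambda|<|G|$ defines a half-plane of probability $\frac12\operatorname{erfc}\sqrt{\nu(\lambda)}$. Using $\operatorname{erfc}\sqrt\nu\le e^{-\nu}/\sqrt{\pi\nu}$ for $\nu\ge9$, we get

$$
\mathbb EK\le3\big(\operatorname{erfc}1+\operatorname{erfc}\sqrt3+\operatorname{erfc}2\big)+6\operatorname{erfc}\sqrt7+\frac{3e^{-9}}{\sqrt\pi\,(1-e^{-1})}<0.5304.
$$

The differences $\Pr(K\ge n)-\xi^n$ are nonnegative by (11). Their sum is $\mathbb EK-\xi/(1-\xi)<0.0335$. Moreover,

$$
\sum_{n\ge1}w_n\xi^n=\xi e^{-3(1-\xi)}\Big(\ln38+\frac{\xi\ln2}{1-\xi}\Big)<0.1783.
$$

Equation (10) now yields

$$
H(X|Y,J)<0.0513+0.1783+1.11\times0.0335<0.2668.
$$

Here $1-\ln(\mathcal A/\pi)>0.3426$, so (9) proves the rate. The last claim follows from $13(e^{0.075}-1)>1$ and from $C_{\rm DH}\ge C_{\rm SH}$ for $n_{\rm S}\ge2$. ∎

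The asymptotic gain is at least $0.108$ bit per pulse, and the same receiver serves at all energies.

## V. Beyond linear optics

A general single-mode measurement can resolve a denser lattice. We use the square-root measurement [20], which was applied to finite constellations in [21]. Whether infinite lattices of coherent states can be distinguished at all was examined in [22]. Here we need a quantitative bound on the entropy of the error.

**Theorem 3.** *For every $n_{\rm S}>0$,*

$$
C_1(n_{\rm S})\ge\ln n_{\rm S}+\tfrac23. \tag{12}
$$

*This rate is achieved on $\Lambda_d$ with $d^2=6\ln2$, by one projective measurement that does not depend on $n_{\rm S}$.*

*Proof.* We construct the measurement, dominate its error amplitudes by a positive function, and then bound that function.

*Step 1: the measurement.* The Gram matrix $\Gamma_{\lambda\eta}=\langle\lambda|\eta\rangle$ has entries of modulus $8^{-\nu(\lambda-\eta)}$. Put $\gamma(0)=0$ and $\gamma(\lambda)=8^{-\nu(\lambda)}$ otherwise. Then

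$$
\|\gamma\|_1\le6(8^{-1}+8^{-3}+8^{-4})+\sum_{\nu\ge7}6\sqrt\nu\,8^{-\nu}<0.7632.
$$

By Schur's test $\|\Gamma-1\|<1$ on $\ell^2(\Lambda_d)$, so $\Gamma$ is bounded and invertible. The vectors

$$
|e_\eta\rangle=\sum_\lambda(\Gamma^{-1/2})_{\lambda\eta}\,|\lambda\rangle
$$

form an orthonormal basis of the closed span of the signals. Bob measures in this basis, completed by a projector that never fires. His outcome $Y$ equals $\eta$ with probability $|(\Gamma^{1/2})_{\eta\lambda}|^2$ when $X=\lambda$.

Shifting both indices of $\Gamma$ by a lattice vector amounts to conjugation by a diagonal unitary, and the same then holds for $\Gamma^{1/2}$. Consequently $Y=X+Z$, where $Z$ is independent of $X$ and has law $f(\lambda)=|(\Gamma^{1/2})_{\lambda0}|^2$. Therefore

$$
I(X:Y)=H(Y)-H(Z)\ge H(X)-H(Z). \tag{13}
$$

*Step 2: a positive majorant.* Write $1-\sqrt{1-x}=\sum_{n\ge1}\rho_nx^n$. All the coefficients are positive, and the first three are $\frac12,\frac18,\frac1{16}$. With $*$ denoting convolution on the lattice, define

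$$
F=\sum_{n\ge1}\rho_n\gamma^{*n}.
$$

Expanding $\Gamma^{1/2}$ in powers of $\Gamma-1$ and taking absolute values gives $f(\lambda)\le F(\lambda)^2$ for $\lambda\ne0$. The total mass of $F$ is

$$
\|F\|_1=1-\sqrt{1-\|\gamma\|_1}<0.5134.
$$

Nearest-neighbor walks of lengths $2$ and $3$ return to the origin in $6$ and $12$ ways. Walks of lengths $1,2,3$ reach a given neighbor in $1,2,15$ ways. Hence

$$
F(0)\ge\frac{6}{8\cdot8^2}+\frac{12}{16\cdot8^3}>0.0131,\qquad 
F|_{\nu=1}\ge\frac1{2\cdot 8}+\frac{2}{8\cdot8^2}+\frac{15}{16\cdot8^3}>0.06823.
$$

Subtracting these contributions from the total mass,

$$
\sum_{\nu(\lambda)\ge3}F(\lambda)<R:=0.091. \tag{14}
$$

*Step 3: pointwise bounds.* We claim that $F$ is bounded on the shells $\nu=0$, $\nu=1$, $\nu=3$ and $\nu\ge4$ by, respectively,

$$
u_0=0.016,\qquad u_1=0.0705,\qquad u_3=0.008,\qquad u_4=0.0055.
$$

The function $1-\sqrt{1-x}$ solves $y=(x+y^2)/2$. Thus $F$ is the increasing limit of the iteration

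$$
F_0=0,\qquad F_{j+1}=\tfrac12(\gamma+F_j*F_j).
$$

Each $F_j$ obeys (14). Suppose that $F_j$ also obeys the claimed bounds.

In the convolution $F_j*F_j$, the products with both arguments in shells $\nu\ge3$ sum to at most $u_3R$. Every other product involves the origin or the first shell, and is found by listing the six neighbors of the evaluation point. The table gives these neighbors and the resulting bound on $F_{j+1}$.

| Shell | Shells of the six neighbors | Bound on $F_{j+1}$ | Less than |
|---|---|---|---|
| $0$ | $1,1,1,1,1,1$ | $\frac12u_0^2+3u_1^2+\frac12u_3R$ | $0.01541$ |
| $1$ | $0,1,1,3,3,4$ | $\frac128^{-1}+u_0u_1+u_1^2+u_1(2u_3+u_4)+\frac12u_3R$ | $0.07048$ |
| $3$ | $1,1,4,4,7,7$ | $\frac128^{-3}+u_0u_3+u_1^2+4u_1u_4+\frac12u_3R$ | $0.00799$ |
| $4$ | $1,3,3,7,7,9$ | $\frac128^{-4}+u_0u_4+\frac12u_1^2+u_1(2u_3+3u_4)+\frac12u_3R$ | $0.00536$ |
| $\ge7$ | all $\ge3$ | $\frac128^{-7}+u_0u_4+6u_1u_3+\frac12u_3R$ | $0.00384$ |

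Each entry is below the corresponding claimed bound, so the claim follows by induction.

*Step 4: the entropy.* We split $H(Z)$ into three parts, using the fact that $-x\ln x$ increases on $(0,1/e)$.

- The origin contributes at most $1-f(0)\le6u_1^2+u_3R<0.03055$.
- The first shell contributes at most $12u_1^2\ln(1/u_1)<0.15819$.
- The other shells contribute at most $\sum_{\nu\ge3}2F^2\ln(1/F)\le2Ru_3\ln(1/u_3)<0.00704$.

Thus $H(Z)<0.1958$. The cell area is $\mathcal A=3\sqrt3\ln2$, so $\ln(\mathcal A/\pi)<0.1367$. Equations (9) and (13) then give $I(X:Y)>\ln n_{\rm S}+0.6675$. ∎

The bound (12) exceeds both Shannon capacities for all $n_{\rm S}\ge1.3$. Combined with (1), it gives

$$
\liminf_{n_{\rm S}\to\infty}\,(C_1-C_{\rm DH})\ge\tfrac23,\qquad \limsup_{n_{\rm S}\to\infty}\,(C_{\rm H}-C_1)\le\tfrac13. \tag{15}
$$

At a given high rate, the individual measurement therefore needs about $2.9$ dB less energy than DH detection. Collective measurements can save at most about $1.45$ dB more.

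## VI. Conclusion

We have shown that conventional quadrature detection is never the best way to read coherent states one at a time. Weak-field detection cannot pass the Shannon limit with Gaussian modulation. With a rippled Gaussian input and one step of feed-forward, it passes that limit at every energy. With lattice modulation the gain remains bounded away from zero at high energy: it exceeds a tenth of a bit with linear optics, and is at least two thirds of the Shannon–Holevo gap with a projective measurement.

These results assume ideal detectors and displacements, and nulling bright pulses places strong demands on interference visibility. We do not know a linear-optical realization of the measurement in Theorem 3. The exact high-energy behavior of $C_1-\ln n_{\rm S}$, now confined asymptotically between $2/3$ and $1$, remains open, as does the largest constant attainable by hybrid receivers.

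## References

[1] K. Banaszek, L. Kunz, M. Jachura, and M. Jarzyna, "Quantum limits in optical communications," *J. Lightw. Technol.*, vol. 38, p. 2741, 2020.

[2] V. Giovannetti, S. Guha, S. Lloyd, L. Maccone, J. H. Shapiro, and H. P. Yuen, "Classical capacity of the lossy bosonic channel: The exact solution," *Phys. Rev. Lett.*, vol. 92, 027902, 2004.

[3] M. Takeoka and S. Guha, "Capacity of optical communication in loss and noise with general quantum Gaussian receivers," *Phys. Rev. A*, vol. 89, 042309, 2014.

[4] H. W. Chung, S. Guha, and L. Zheng, "Capacity of optical communications over a lossy bosonic channel with a receiver employing the most general coherent electro-optic feedback control," *Phys. Rev. A*, vol. 96, 012320, 2017.

[5] K. Łukanowski and M. Jarzyna, "Capacity of a lossy photon channel with direct detection," *IEEE Trans. Commun.*, vol. 69, p. 5059, 2021.

[6] L. Kunz, M. Jarzyna, W. Zwoliński, and K. Banaszek, "Low-cost limit of classical communication with restricted quantum measurements," arXiv:1911.06335.

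[7] S. Izumi *et al.*, "Displacement receiver for phase-shift-keyed coherent states," *Phys. Rev. A*, vol. 86, 042328, 2012.

[8] J. Lee, S.-W. Ji, J. Park, and H. Nha, "Gaussian benchmark for optical communication aiming towards ultimate capacity," arXiv:1606.00962.

[9] C. R. Müller *et al.*, "QPSK coherent state discrimination via a hybrid receiver," arXiv:1204.0888.

[10] M. N. Notarnicola, M. G. A. Paris, and S. Olivares, "Hybrid near-optimum binary receiver with realistic photon-number-resolving detectors," *J. Opt. Soc. Am. B*, vol. 40, p. 705, 2023.

[11] Y. Zuo, K. Li, and B. Zhu, "16-QAM quantum receiver with hybrid structure outperforming the standard quantum limit," arXiv:1412.4486.

[12] M. N. Notarnicola and S. Olivares, "Employing weak-field homodyne detection for quantum communications," arXiv:2405.14310, version of May 2024.

[13] A. S. Holevo, "Gaussian maximizers for quantum Gaussian observables and ensembles," arXiv:1908.03038.

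[14] A. S. Holevo, "Log-Sobolev inequality and proof of Hypothesis of the Gaussian Maximizers for the capacity of quantum noisy homodyning," arXiv:2204.10626.

[15] S. Yu. Efroimovich, "Information contained in a sequence of observations," *Probl. Inf. Transm.*, vol. 15, 1979. See also E. Aras, K.-Y. Lee, A. Pananjady, and T. A. Courtade, arXiv:1902.08582.

[16] R. S. Bondurant, "Near-quantum optimum receivers for the phase-quadrature coherent-state channel," *Opt. Lett.*, vol. 18, p. 1896, 1993.

[17] R. Nair, S. Guha, and S.-H. Tan, "Realizable receivers for discriminating coherent and multicopy quantum states near the quantum limit," *Phys. Rev. A*, vol. 89, 032318, 2014.

[18] D. Barber and F. Agakov, "The IM algorithm: A variational approach to information maximization," in *Adv. Neural Inf. Process. Syst.*, vol. 16, 2003.

[19] F. R. Kschischang and S. Pasupathy, "Optimal nonuniform signaling for Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 39, p. 913, 1993.

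[20] P. Hausladen, R. Jozsa, B. Schumacher, M. Westmoreland, and W. K. Wootters, "Classical information capacity of a quantum channel," *Phys. Rev. A*, vol. 54, p. 1869, 1996.

[21] K. Kato, M. Osaki, M. Sasaki, and O. Hirota, "Quantum detection and mutual information for QAM and PSK signals," *IEEE Trans. Commun.*, vol. 47, p. 248, 1999.

[22] R. Kawakubo and T. Koike, "Distinguishability of countable quantum states and von Neumann lattice," arXiv:1602.06082.
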